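\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An asymptotically sharp bound for Ramsey goodness of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected graph $G$ is $H$-good if the Ramsey number $R(G,H)$ equals Burr's lower bound $(|G|-1)(\chi(H)-1)+\sigma(H)$, where $\sigma(H)$ is the least possible size of a colour class in a $\chi(H)$-colouring of $H$. Allen, Brightwell, and Skokan conjectured that the cycle $C_n$ is $H$-good whenever $n\geq \chi(H)|H|$. Earlier general results give this only when $\chi(H)$ exceeds a very large constant.

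We show that for every $k$ and $\eps>0$, a sufficiently long cycle $C_n$ is $H$-good for all $k$-chromatic graphs $H$ with $n\geq(2+\eps)|H|$. The constant $2$ is best possible. As a consequence, for all large $n$ the conjecture holds for every non-bipartite $H$, and it holds asymptotically for bipartite $H$. We also obtain the optimal constant in the corresponding problem for paths.
\end{abstract}

\section{Introduction}
The \emph{Ramsey number} $R(G,H)$ is the least $N$ for which every red-blue colouring of the edges of $K_N$ has a red $G$ or a blue $H$. It is finite by Ramsey's theorem, but exact values are rare. Many of the known ones are explained by a single construction. Write $\chi(H)$ for the chromatic number of $H$, and $\sigma(H)$ for the least size of a colour class in a proper $\chi(H)$-colouring of $H$.

\begin{lemma}[Burr,~\cite{Bu}]\label{LemmaBurr}
If $G$ is connected and $|G|\geq \sigma(H)$, then
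$$R(G,H)\geq (|G|-1)(\chi(H)-1)+\sigma(H).$$
\end{lemma}

The colouring behind this bound has $\chi(H)-1$ red cliques of order $|G|-1$, one red clique of order $\sigma(H)-1$, and blue edges between different cliques. Following Burr and Erd\H{o}s~\cite{BE}, we call $G$ \emph{$H$-good} when the bound is attained. For instance, Chv\'atal~\cite{Ch} proved that all trees are $K_m$-good.

For cycles, the first results concerned complete graphs $H$. Bondy and Erd\H{o}s~\cite{BonE} showed that $C_n$ is $K_m$-good for $n\geq m^2-2$. Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{EFRS} conjectured that $n\geq m$ is enough, except when $n=m=3$. After work of Nikiforov~\cite{Nik}, this was proved for large $m$ by Keevash, Long, and Skokan~\cite{KLS}, and a proof for all $m$ appears in the recent preprint~\cite{OAI}.

For a general graph $H$, Burr~\cite{Bu} showed that every sufficiently long cycle is $H$-good. The question is how long the cycle has to be.

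\begin{conjecture}[Allen, Brightwell, and Skokan~\cite{ABS}]\label{ConjectureABS}
The cycle $C_n$ is $H$-good whenever $n\geq \chi(H)|H|$.
\end{conjecture}

Pokrovskiy and Sudakov~\cite{PS} proved that $n\geq 10^{60}|H|$ suffices if $\sigma(H)\geq\chi(H)^{22}$. Haslegrave, Hyde, Kim, and Liu~\cite{HHKL} proved that $n\geq C|H|\log^4\chi(H)$ always suffices, and recently Kuang and Wang removed the logarithmic factor.

\begin{theorem}[Kuang and Wang~\cite{KW}]\label{TheoremKW}
There is a constant $C$ such that $C_n$ is $H$-good for every graph $H$ and every $n\geq C|H|$.
\end{theorem}

These results establish Conjecture~\ref{ConjectureABS} when $\chi(H)$ is very large. They do not reach it for small $\chi(H)$, where it is most demanding. Here even the weaker statement for the path $P_n$ has been open. It is shown in~\cite{PSPaths} that $P_n$ is $H$-good for $n\geq 4|H|$, which leaves $\chi(H)\in\{2,3\}$, and that the best constant is at least $2$. Botler, Moreira, and de Souza~\cite{BMS} obtained $n\geq(2+\eps)|H|$ for paths when the colour classes of $H$ have rapidly growing sizes, namely $\eps m_i\geq 2m_{i-1}^2$.

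Our main result is the following, where $K_{m_1,\dots,m_k}$ is the complete multipartite graph with parts of sizes $m_1,\dots,m_k$.

\begin{theorem}\label{TheoremMain}
For every $k\geq2$ and $\eps>0$ there is an $n_0$ such that the following holds for $n\geq n_0$. If $1\leq m_1\leq\dots\leq m_k$ and $n\geq(2+\eps)(m_{k-1}+m_k)$, then
$$R(C_n,K_{m_1,\dots,m_k})=(k-1)(n-1)+m_1.$$
\end{theorem}

A $k$-chromatic graph $H$ is a spanning subgraph of some $K_{m_1,\dots,m_k}$ with $\sigma(H)=m_1\leq\dots\leq m_k$. So we get the following.

\begin{corollary}\label{CorollaryTwo}
For every $k\geq 2$ and $\eps>0$ there is an $n_0$ such that $C_n$ is $H$-good whenever $\chi(H)=k$ and $n\geq\max(n_0,(2+\eps)|H|)$.
\end{corollary}

The constant $2$ cannot be lowered, as the following example from~\cite{PSPaths} shows. Let $n=2m_2-2$, and join two blue cliques of orders $m_1+m_2-1$ and $m_2-2$ by red edges. This colouring has $n+m_1-1$ vertices, no red $P_n$, and no blue $K_{m_1,m_2}$. When $m_1=o(m_2)$ we have $n=(2-o(1))(m_1+m_2)$.

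Apply Theorem~\ref{TheoremKW} when $\chi(H)\geq C$, and Corollary~\ref{CorollaryTwo} with $\eps=1$ to each of the finitely many $k$ with $3\leq k<C$. This proves Conjecture~\ref{ConjectureABS} for non-bipartite graphs, apart from finitely many pairs $(n,H)$.

\begin{corollary}\label{CorollaryABS}
There is an absolute constant $n_0$ such that $C_n$ is $H$-good whenever $\chi(H)\geq3$ and $n\geq\max(n_0,\chi(H)|H|)$.
\end{corollary}

For bipartite $H$ the conjectured condition is $n\geq2|H|$, and we miss it by a factor of $1+o(1)$. For paths, we can also make $n_0$ independent of the chromatic number.

\begin{corollary}\label{CorollaryPaths}
For every $\eps>0$ there is an $n_0$ such that $P_n$ is $H$-good for every graph $H$ and every $n\geq\max(n_0,(2+\eps)|H|)$.
\end{corollary}

\subsection{Proof sketch}
Let $N[X]$ consist of the vertices of $X$ and all their neighbours. As in~\cite{PSPaths}, induction on $k$ shows that in the red graph of a counterexample, all large sets have large neighbourhoods. We use nothing else about the colouring.

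\begin{definition}\label{DefinitionWide}
Let $n$ be given, and let $1\leq s\leq t$ be integers with $s+t\leq(1/2-\eps)n$. A graph $G$ with $|G|\geq n$ is \emph{$(s,t,\eps)$-wide} if the following hold for all $X\subseteq V(G)$.
\begin{enumerate}[(a)]
\item $|N[X]|\geq n+s-t$ if $|X|\geq s$.
\item $|N[X]|\geq n$ if $|X|\geq t$.
\item $|N[X]|\geq 2|X|+s+\eps n$ if $X$ is independent and $|X|\geq(1/2-\eps)n$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{TheoremWide}
For all $\eps>0$ and $K\geq1$ there is an $n_0$ such that for $n\geq n_0$, every $(s,t,\eps)$-wide graph with at most $Kn$ vertices contains $C_n$.
\end{theorem}

By (b), a subgraph has at least $n$ vertices as soon as it contains $N[I]$ for a set $I$ of size $t$. The natural choice for $I$ is the set of endpoints obtained from a longest path by P\'osa rotations~\cite{Pos}. However, a set of $s$ endpoints is only guaranteed about $n/2$ neighbours, and two neighbours may produce the same new endpoint. This gives about $n/4$ endpoints, while $t$ can be almost $n/2$.

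The first ingredient, Lemma~\ref{LemmaRotation}, removes this factor of two. We let a rotation split off a long cycle, so that almost every neighbour produces \emph{both} of the adjacent vertices as endpoints. We also control the cost of the small sets in which rotations get stuck. The outcome is one path and boundedly many cycles which together have at least $n$ vertices.

The second ingredient, Lemma~\ref{LemmaJoin}, turns these into a single cycle while changing only $n^{0.8}$ edges. We have no vertices to spare for this loss. The third ingredient, Lemma~\ref{LemmaGadget}, creates some. It builds in advance a short path which has many vertices outside $N[I]$, simultaneously for all $I$ for which (b) is nearly tight. The same path carries many odd cycles, which let us correct the length to exactly $n$. Such length-adjusting structures go back, in this problem, to the gadgets of~\cite{PS}. Ours are of the kind introduced by Liu and Montgomery~\cite{LM} and used in~\cite{HHKL,KW}.

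This plan needs $|G|\geq n+n^{0.95}$. In the remaining case $G$ has polynomial expansion, and we show directly that one of its $n$-vertex subgraphs is Hamiltonian (Lemma~\ref{LemmaHamilton}).

\subsection{Notation}
For $X\subseteq V(G)$, let $N(X)$ be the set of vertices with a neighbour in $X$; it may meet $X$. Let $N[X]=X\cup N(X)$ and $\partial X=N[X]\setminus X$. A subscript indicates the graph when needed. We write $|G|$ for the number of vertices of $G$ and $\overline G$ for its complement. Logarithms are in base $2$.

An $(s,t,\eps)$-wide graph stays wide if $\eps$ is decreased. Until Section~\ref{SectionFinal} we fix $K\geq 1$ and a small $\eps>0$, and take $n$ sufficiently large. Implicit constants depend only on $\eps$ and $K$. We omit floors and ceilings in powers of $n$ and $\log n$. The parameters in Definition~\ref{DefinitionWide} satisfy $s\leq n/4$ and
\begin{equation}\label{EqParameters}
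n-t\geq(1/2+\eps)n,\qquad n+s-t\geq t+3s+2\eps n .
\end{equation}

\section{Gadgets}\label{SectionGadgets}
We will work inside wide graphs with two further properties. Set $\rho=\eps^2/(200K^3)$.

\begin{definition}
A \emph{wide expander} is an $(s,t,\eps)$-wide graph $G$ with $n+s-1\leq|G|\leq Kn$ in which
\begin{enumerate}[(E1)]
\item $|\partial X|\geq(1+\rho)|X|$ whenever $|X|\leq n/5$,
\item $|N(X)|\geq(1+\rho)|X|$ whenever $|X|\leq|G|/2$.
\end{enumerate}
\end{definition}

A \emph{switch} on a path $P$ is an odd cycle consisting of a subpath of $P$ and a second path with the same endpoints, which is one edge shorter and internally disjoint from $P$. A \emph{gadget} is a path $P$, called its \emph{spine}, together with some vertex-disjoint switches on $P$. Our main aim in this section is the following lemma.

\begin{lemma}\label{LemmaGadget}
Let $G$ be a wide expander with $|G|\geq n+n^{0.95}$. Then $G$ contains a gadget with $n^{0.82}$ switches, whose spine $P$ and vertex set $U$ satisfy $|U|\leq n^{0.92}$, $|U\setminus V(P)|\leq n^{0.83}$, and
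\begin{equation}\label{EqSpare}
|N[I]\cup V(P)|\geq n+n^{0.84}\quad\text{for every $I\subseteq V(G)$ with $|I|\geq t+\eps n$.}
\end{equation}
\end{lemma}

In Section~\ref{SectionExpanders} we find wide expanders and record their basic properties. Lemma~\ref{LemmaGadget} is proved in Section~\ref{SectionConstructing}. In Section~\ref{SectionJoining} we show how to join a few paths into a cycle.

\subsection{Expanders}\label{SectionExpanders}
\begin{observation}\label{ObservationDual}
If $G$ satisfies (b), then every set $X$ with $|X|\geq|G|-n+1$ has $|N[X]|\geq|G|-t+1$.
\end{observation}
Indeed, otherwise $Y=V(G)\setminus N[X]$ has at least $t$ vertices, while $N[Y]$ misses $X$ and so has fewer than $n$ vertices.

The next observation is the usual way of deleting a set which expands badly.

\begin{observation}\label{ObservationClean}
Let $B$ be a largest set of vertices of $G$ with $|B|\leq m$ and $|\partial B|\leq\theta|B|$, and let $X\subseteq V(G)\setminus B$ be nonempty.
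\begin{enumerate}[(i)]
\item If $|X\cup B|\leq m$, then $|\partial_{G-B}X|>\theta|X|$.
\item Suppose that $m$ is an integer and that $|N[Y]|\geq(\theta+1)m+d$ whenever $|Y|\geq m$, where $d>0$. Then $|B|<m$, and $|N_{G-B}[X]|\geq d$ if $|X\cup B|\geq m$.
\end{enumerate}
\end{observation}
Part (i) follows from the maximality of $B$, since $\partial(X\cup B)\subseteq\partial B\cup\partial_{G-B}X$. Part (ii) follows from $|N[B]|\leq(\theta+1)m$.

\begin{lemma}\label{LemmaReduction}
Every $(s_0,t_0,2\eps)$-wide graph $G_0$ with at most $Kn$ vertices has an induced subgraph which is a wide expander, for some parameters $s$ and $t$.
\end{lemma}
\begin{proof}
Let $\eta=\eps/(10K)$. For an induced subgraph $G$ of $G_0$, put $\eps_G=2\eps-10\eta(|G_0|-|G|)/n$, so that $\eps_G\geq\eps$. Choose $G$, $s$, and $t$ such that $G$ is $(s,t,\eps_G)$-wide, with $|G|$ as small as possible and then $s$ as small as possible. By Observation~\ref{ObservationDual}, (a) also holds with $|G|-n+1$ in place of $s$. The minimality of $s$ therefore gives $|G|\geq n+s-1$.

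We first show that
\begin{equation}\label{EqSmallSets}
|\partial X|\geq(1+\eta)|X|\quad\text{whenever $|X|<s$.}
\end{equation}
Suppose that $X$ violates this. Let $G'=G-X$, $s'=s-|X|$, and $t'=t+|\partial X|$. Then $|G'|\geq n$ and $s'+t'\leq s+t+\eta|X|\leq(1/2-\eps_{G'})n$. Let $Y\subseteq V(G')$. If $|Y|\geq s'$, then
$$|N_{G'}[Y]|\geq|N[X\cup Y]|-|N[X]|\geq n+s'-t'.$$
If $|Y|\geq t'$, then $Y\setminus\partial X$ has at least $t$ vertices and no neighbour in $X$, so $|N_{G'}[Y]|\geq n$. Finally, (c) is inherited because $|N_{G'}[Y]|\geq|N[Y]|-|X|$. So $G'$ is $(s',t',\eps_{G'})$-wide, a contradiction.

Next we show that
\begin{equation}\label{EqSeparators}
|\partial X|>\eta n/2\quad\text{whenever $|X|\geq s$ and $|V(G)\setminus N[X]|\geq s$.}
\end{equation}
Suppose not, and let $Z=\partial X$ and $X'=V(G)\setminus N[X]$. By (a) and (\ref{EqParameters}), both $X$ and $X'$ have at least $n-t-|Z|\geq n/2\geq t$ vertices. Hence $G'=G[X\cup Z]$ has at least $n$ vertices by (b). Also $|Z|\leq\eta|X'|$, so $\eps_{G'}n\leq\eps_Gn-10|Z|$. For $Y\subseteq V(G')$ we have $N_{G'}[Y]\supseteq N[Y\setminus Z]$. Applying (a)--(c) to $Y\setminus Z$ shows that $G'$ is $(s+|Z|,t+|Z|,\eps_{G'})$-wide, again a contradiction.

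Property (E1) follows from (\ref{EqSmallSets}) when $|X|<s$, and from $|N[X]|\geq n/2$ when $s\leq|X|\leq n/5$.

For (E2), we note that every independent set $Y$ has $|\partial Y|\geq(1+\eta)|Y|$. If $|Y|<s$ this is (\ref{EqSmallSets}), and if $|Y|\geq(1/2-\eps)n$ it follows from (c). In the remaining case, applying (a) to $s$ vertices of $Y$ gives $|\partial Y|\geq n-t\geq(1+\eta)|Y|$.

Now let $|X|\leq|G|/2$. We have $|\partial X|\geq\eta|X|/K$. Indeed, either one of (\ref{EqSmallSets}) and (\ref{EqSeparators}) applies, or $|\partial X|\geq|G|/2-s\geq n/4$. Let $Y$ be the set of isolated vertices of $G[X]$. Then $\partial Y\subseteq\partial X$, so $|Y|\leq|\partial X|/(1+\eta)$ and
$$|N(X)|-|X|=|\partial X|-|Y|\geq\eta|\partial X|/2\geq\rho|X|.\qedhere$$
\end{proof}

Since $|\partial X|\geq|N(X)|-|X|$, the next lemma applies to wide expanders with $\gamma=\rho$.

\begin{lemma}\label{LemmaConnect}
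Let $0<\gamma\leq\rho$ be fixed. Suppose that $n/2\leq|G|\leq Kn$ and that $|\partial X|\geq\gamma|X|$ whenever $|X|\leq|G|/2$. Let $U\subseteq V(G)$.
\begin{enumerate}[(i)]
\item If $A$ and $B$ are nonempty sets disjoint from $U$ and $|U|\leq\gamma\min(|A|,|B|)/2$, then $G-U$ has an $A$--$B$ path of length $O(\log n)$.
\item If $|U|\leq n^{0.99}$, then $G-U$ has an induced subgraph $T$ of diameter $O(\log n)$ which misses only $O(|U|)$ vertices of $G$, and in which $|\partial_TX|\geq\gamma|X|/2$ whenever $|X|\leq|T|/2$. If $G$ satisfies (E1), we can also ensure that $|\partial_TX|>|X|$ whenever $1\leq|X|\leq n/10$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the set of vertices within distance $i$ of $A$ in $G-U$ grows by a factor of at least $1+\gamma/2$ at each step, until it has more than $|G|/2$ vertices. The same is true for $B$, so the two sets meet after $O(\log n)$ steps.

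For (ii), let $\theta=1$ if $G$ satisfies (E1), and $\theta=\gamma/2$ otherwise. Let $B$ be given by Observation~\ref{ObservationClean} for $G-U$ with $m=n/5$, and let $T=G-U-B$. We have $(\theta+\gamma/2)|B|\leq|\partial_GB|\leq\theta|B|+|U|$, so $|B|\leq2|U|/\gamma$. Hence $|\partial_TX|>\theta|X|$ for $1\leq|X|\leq n/10$. For $n/10\leq|X|\leq|T|/2$ we have $|\partial_TX|\geq\gamma|X|-|U\cup B|\geq\gamma|X|/2$. The bound on the diameter follows from (i) applied to $T$.
\end{proof}

\subsection{Constructing gadgets}\label{SectionConstructing}
We build the gadget in small steps. Call a gadget in $G$ \emph{extendable} if $G$ has a subgraph of diameter at most $\log^2n$, with at least $|G|/2$ vertices, which meets the gadget exactly in the last vertex of its spine.

\begin{lemma}\label{LemmaExtend}
Let $G$ be a wide expander containing an extendable gadget with vertex set $U$, where $|U|\leq n^{0.92}$. There is a set $V_1\subseteq V(G)\setminus U$, missing only $O(|U|)$ vertices of $G$, such that by lengthening the spine we can do either of the following.
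\begin{enumerate}[(i)]
\item Make the spine pass through any prescribed vertex $w\in V_1$.
\item Add one new switch.
\end{enumerate}
In both cases the gadget gains $O(\log^2n)$ vertices and remains extendable.
\end{lemma}
\begin{proof}
Let $G_1\subseteq G-U$ be given by Lemma~\ref{LemmaConnect}(ii), including its last assertion, and let $V_1=V(G_1)$. As the gadget is extendable, we can lengthen its spine by at most $\log^2n$ edges until it first reaches a vertex $u\in V_1$. From now on we work in $G_1$, to which Lemma~\ref{LemmaConnect} applies with $\gamma=\rho/2$.

\medskip
(i) Let $Q$ be a shortest $u$--$w$ path in $G_1$. Lemma~\ref{LemmaConnect}(ii) gives a subgraph $T\subseteq G_1-V(Q)$ of diameter $O(\log n)$ which misses $O(\log n)$ vertices of $G_1$. It is enough to find a path in $G_1$ which starts at $u$, passes through $w$, and meets $T$ exactly in its last vertex. Such a path has $O(\log n)$ vertices, and $T$ shows that the new gadget is extendable.

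If $w=u$, take a shortest path from $u$ to $T$. Otherwise contract $T$ to a vertex $\tau$. The vertex $\tau$ does not separate $w$ from $u$, because of $Q$. No vertex $z\notin\{w,\tau\}$ separates $w$ from $\tau$, since the component $X$ of $G_1-z$ containing $w$ would have $O(\log n)$ vertices and $|\partial_{G_1}X|\leq1$. By Menger's theorem there are paths from $w$ to $u$ and from $w$ to $\tau$ which share only $w$. Their union gives the required path.

\medskip
(ii) Let $\Gamma\subseteq V_1$ be a connected set of $\log^2n$ vertices containing $u$. By (a) and (\ref{EqParameters}), every set of $s$ vertices in $G_1-\Gamma$ has a closed neighbourhood of size at least $4s+\eps n$ in that graph. Apply Observation~\ref{ObservationClean} with $\theta=3$ and $m=s$. After deleting fewer than $s$ vertices from $G_1-\Gamma$, we get a graph $G_2$ with
\begin{equation}\label{EqThree}
|\partial_{G_2}X|>3|X|\quad\text{whenever $1\leq|X|\leq\log^3n$.}
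\end{equation}

We claim that $G_2$ has an odd cycle of length $O(\log n)$. Let $\delta=\eps/(4K)$. In every nonempty induced subgraph of $G_2$, some ball $Y$ of radius $O(\log n)$ has at most $\delta|Y|$ neighbours outside $Y$. If this ball is not bipartite, it contains the required cycle. Otherwise we keep its larger side, delete the ball and its neighbours, and repeat. If no short odd cycle is found, we obtain an independent set $X$ with
$$2|X|\geq|G_2|/(1+\delta)\geq|G|-s-\eps n/2.$$
As $|G|-s\geq n-1$, condition (c) applies to $X$ and gives $|N[X]|>|G|$, which is absurd.

Let $J$ be a shortest odd cycle in $G_2$. Choose $a,b\in V(J)$ which split $J$ into two paths whose lengths differ by one, and let $J^\circ=V(J)\setminus\{a,b\}$. Every vertex of $G_2$ has at most two neighbours in $J^\circ$. This is trivial if $J$ is a triangle, and otherwise a chord of $J$, or an outside vertex with three neighbours on $J$, would give a shorter odd cycle.

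For any vertex $z$, let $X$ be the set of vertices reachable from $\{a,b\}\setminus\{z\}$ in $G_2-J^\circ-z$. Then $X\neq\emptyset$ and $\partial_{G_2}X\subseteq J^\circ\cup\{z\}$, so $|\partial_{G_2}X|\leq2|X|+1\leq3|X|$. By (\ref{EqThree}), we conclude the following.
\begin{itemize}
\item[$(*)$] For every $z$, more than $\log^3n$ vertices can be reached from $\{a,b\}\setminus\{z\}$ in $G_1-J^\circ-z$.
\end{itemize}

By Lemma~\ref{LemmaConnect}(ii), $G_1-V(J)$ has a subgraph of diameter $O(\log n)$ which misses $O(\log n)$ vertices of $G_1$. This subgraph meets $\Gamma$, and by $(*)$ it can be reached from $\{a,b\}$ in $G_1-J^\circ$. So $G_1-J^\circ$ has a path $Q$ from $\{a,b\}$ to $u$ with $O(\log^2n)$ vertices.

Using Lemma~\ref{LemmaConnect}(ii) again, take $T\subseteq G_1-V(J)-V(Q)$ of diameter $O(\log n)$ which misses $O(\log^2n)$ vertices of $G_1$. In $G_1-J^\circ$, contract $T$ to a vertex $\tau$. No single vertex separates $\{a,b\}$ from $\{u,\tau\}$: the path $Q$ rules out $\tau$, and $(*)$ rules out all others. By Menger's theorem there are two disjoint paths from $\{a,b\}$ to $\{u,\tau\}$. Joining them by the longer $a$--$b$ path in $J$ extends the spine from $u$ to a vertex of $T$, with $J$ as a new switch. As in (i), we have used $O(\log^2n)$ vertices, and $T$ shows that the new gadget is extendable.
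\end{proof}

There are too many sets $I$ in (\ref{EqSpare}) to deal with one at a time. We show that the relevant neighbourhoods $N[I]$ are nearly determined by small subsets of $I$, in the spirit of Kleitman and Winston~\cite{KlWi}.

\begin{proof}[Proof of Lemma~\ref{LemmaGadget}]
Let $x=n^{0.84}$. Call $I$ \emph{tight} if $|I|\geq t+\eps n$ and $|N[I]|<n+x$. Only tight sets need to be considered in (\ref{EqSpare}).

\begin{claim}\label{ClaimFingerprint}
Every tight set $I$ has a subset $I_0$ with $|I_0|=O(x\log n)$ and $|N[I]\setminus N[I_0]|<x$.
\end{claim}
\begin{proof}
Let $Y\subseteq N[I]$ have size $x$. The closed neighbourhood of $I\setminus N[Y]$ lies in $N[I]\setminus Y$, and so has fewer than $n$ vertices. By (b) we have $|I\setminus N[Y]|<t$, and hence $|I\cap N[Y]|>\eps n$.

Start with $I_0=\emptyset$ and write $R=N[I]\setminus N[I_0]$. If $|R|\geq x$, take at least $|R|/(2x)$ disjoint subsets of $R$ of size $x$. Since $|I|\leq2n$, some $v\in I$ has $N[\{v\}]$ meeting at least an $\eps/2$ proportion of them. Adding $v$ to $I_0$ multiplies $|R|$ by at most $1-\eps/(4x)$. So $|R|<x$ after $O(x\log n)$ steps.
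\end{proof}

Let $\mathcal Z$ be the family of all sets $V(G)\setminus N[I_0]$ arising from the claim. Then $|\mathcal Z|\leq2^{O(x\log^2n)}\leq2^{n^{0.85}}$, and every $Z\in\mathcal Z$ has $|Z|\geq|G|-n-x\geq n^{0.95}/2$.

A single vertex is an extendable gadget, because $G$ has diameter $O(\log n)$. Starting from it, apply Lemma~\ref{LemmaExtend}(ii) $n^{0.82}$ times and then Lemma~\ref{LemmaExtend}(i) $n^{0.91}$ times. The gadget always has $O(n^{0.91}\log^2n)\leq n^{0.92}$ vertices, of which at most $n^{0.83}$ are off the spine.

It remains to choose the vertices $w$ in the second stage. For the current spine $P$, let
$$\Phi=\sum_{Z\in\mathcal Z}2^{-|Z\cap V(P)|}.$$
The set $V_1$ is disjoint from $P$ and contains at least half of each $Z\in\mathcal Z$. So a uniformly random $w\in V_1$ lies in a given $Z$ with probability at least $n^{-0.05}/(4K)$. Hence some choice of $w$ multiplies $\Phi$ by at most $1-n^{-0.05}/(8K)$. Making such a choice each time, we end with
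$$\Phi\leq2^{n^{0.85}}\exp\big(-n^{0.86}/(8K)\big)\leq2^{-n^{0.85}}.$$
Thus $P$ has at least $n^{0.85}$ vertices in every $Z\in\mathcal Z$. If $I$ is tight, then by Claim~\ref{ClaimFingerprint}, $P$ has at least $n^{0.85}-x\geq x$ vertices outside $N[I]$. Since $|N[I]|\geq n$ by (b), this proves (\ref{EqSpare}).
\end{proof}

\subsection{Joining paths into a cycle}\label{SectionJoining}
The second half of the next proof uses the method by which gadget-cycles are joined in~\cite{PS}.

\begin{lemma}\label{LemmaJoin}
Let $G$ be a wide expander. Let $F\subseteq G$ be a union of $O(1)$ vertex-disjoint paths with at least $n$ edges in total. Then $G$ has a cycle $C$ with $|E(C)\triangle E(F)|\leq n^{0.8}$.
\end{lemma}
\begin{proof}
Form a bipartite graph with a left copy $v'$ and a right copy $v''$ of each $v\in V(G)$. Join $u'$ to $v''$ when $uv\in E(G)$, and join $v'$ to $v''$ when $v\notin V(F)$. Orient the paths of $F$. The pairs $u'v''$ for arcs $uv$ of $F$, together with the pairs $v'v''$ for $v\notin V(F)$, form a matching which misses $O(1)$ vertices.

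Any matching in this graph which is not perfect has an augmenting path of length $O(\log n)$. To see this, start from an unmatched left vertex, and repeatedly add the partners of all neighbours of the left vertices reached so far. By (E2), either we find an unmatched right vertex, or the set reached grows by a factor of $1+\rho$ at each step until it has more than $|G|/2$ vertices. The same holds starting from an unmatched right vertex. By (E2) there is an edge between the two resulting sets. This gives an alternating walk of length $O(\log n)$ between the two unmatched vertices, and this walk contains an augmenting path.

After $O(1)$ augmentations we have a perfect matching which differs from the initial matching in $O(\log n)$ edges. View it as a permutation of $V(G)$. Each of its cycles, other than a fixed point, uses a new edge, so there are $O(\log n)$ such cycles. Discard those with fewer than $n^{0.7}$ vertices. What remains is a nonempty family of $O(\log n)$ disjoint cycles of $G$, whose edge set differs from $E(F)$ in $O(n^{0.7}\log n)$ edges.

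Suppose that the family has at least two cycles, and let $C_1$ be one of them. Using Lemma~\ref{LemmaConnect}(i) repeatedly, we find $n^{0.6}$ disjoint paths of length $O(\log n)$ from $C_1$ to the union of the other cycles. By passing to subpaths, we may assume that they are internally disjoint from all the cycles. At least $n^{0.59}$ of them end on the same cycle $C_2$.

Split each of $C_1$ and $C_2$ into at most $n^{1/4}$ intervals of $O(n^{3/4})$ vertices. Some two of our paths start in the same interval and end in the same interval. On each of $C_1$ and $C_2$, delete the shorter arc between the ends of these two paths, and then add the two paths. This merges $C_1$ and $C_2$ into one cycle with at least $(|C_1|+|C_2|)/2\geq n^{0.7}$ vertices, and changes $O(n^{3/4})$ edges. After $O(\log n)$ such steps a single cycle is left, and at most $n^{0.8}$ edges have changed in total.
\end{proof}

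\section{Ramsey numbers}\label{SectionRamsey}
Section~\ref{SectionRotations} contains the rotation lemma at the heart of the proof, and Section~\ref{SectionHamilton} deals with graphs of polynomial expansion. We prove Theorem~\ref{TheoremWide} in Section~\ref{SectionWide}, and deduce Theorem~\ref{TheoremMain} and Corollary~\ref{CorollaryPaths} in Section~\ref{SectionFinal}.

\subsection{Rotations}\label{SectionRotations}
Let $Q$ be a path with last vertex $v$, and let $w\in V(Q)$ be adjacent to $v$ by an edge not in $Q$. The \emph{rotation} with \emph{pivot} $w$ adds the edge $vw$ and deletes the edge from $w$ to its successor, which becomes the new last vertex. We will rotate in a subgraph with several components, as is done for linear forests in~\cite{DMMPS}. The following lemma holds for graphs of any order.

\begin{lemma}\label{LemmaRotation}
Let $s\geq1$ and $L\geq2$ be integers. Let $G$ be a graph with $|G|\geq s$ in which $|N[X]|\geq d$ whenever $|X|\geq s$. Then $G$ has a subgraph $F$ which is a vertex-disjoint union of one path and some cycles of length more than $L$, and a set $I$ with
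$$N[I]\subseteq V(F)\qquad\text{and}\qquad|I|\geq d-3s-3L.$$
\end{lemma}
\begin{proof}
A \emph{system} is a subgraph $F$ as in the statement, with a direction chosen on its path. The last vertex of the path is the \emph{tip}. Let $v$ be the tip, let $w\in V(F)$ with $vw\in E(G)\setminus E(F)$, and let $z$ be an $F$-neighbour of $w$. Adding $vw$ and deleting $wz$ gives a system on the same vertex set, with tip $z$, in each of these cases:
\begin{itemize}
\item $w$ lies on a cycle;
\item $w$ lies on the path and $z$ is its successor;
\item $w$ lies on the path but not among its last $L$ vertices, and $z$ is its predecessor.
\end{itemize}
We call such an operation a \emph{move} with pivot $w$. There is at least one move for every such $w$. A move is \emph{short} if its pivot is among the last $L$ vertices of the path. A short move does not change the set of these last $L$ vertices.

Given a system $F$ and a set $X\subseteq V(G)$, let $X_0$ be the set of vertices in $X\cap V(F)$ which have no $F$-neighbour in $X$ and no $G$-neighbour in $X\setminus V(F)$. Call the pair $(F,X)$ \emph{valid} if the tip is not in $X$ and
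$$|X|<s,\qquad N[X]\subseteq V(F)\cup X,\qquad|N[X]|\leq2|X|+|X_0|.$$
One should think of $X$ as the set in which rotations have got stuck so far. A one-vertex path together with $X=\emptyset$ is valid. Choose a valid pair $(F,X)$ with $|X|$ as large as possible and then $|F|$ as large as possible. Let $v$ be its tip.

Call a move \emph{admissible} if the new tip is not in $X$. In a sequence of admissible moves starting from $F$, every added or deleted edge has an endpoint outside $X$. So $X_0$ is unchanged and the pair stays valid. Let $S$ be the set of tips obtainable in this way. Then
\begin{equation}\label{EqTips}
N[S]\subseteq V(F)\cup X,
\end{equation}
since otherwise we could extend the path by a vertex outside $V(F)\cup X$ and get a valid pair with a larger system.

We now grow a set $A\subseteq S$, recording for each $a\in A$ a system $F_a$ with tip $a$. Start with $A=\{v\}$ and $F_v=F$. In one step, we make an admissible move from some $F_a$ to a system whose tip $z$ is not yet in $A$, add $z$ to $A$, and record that system as $F_z$. We use a short move whenever possible. If no short move gives a new tip, we use another move, provided that one exists and $|X|+|A|<s$. Otherwise we stop.

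The short moves following a non-short move all take place within the last $L$ vertices of the path which that move created. So the non-short move and these short moves together add at most $L$ vertices to $A$. The same bound holds for $v$ together with the initial short moves. Hence at the end $|X|+|A|<s+L$.

Let $A^\pm$ be the set of $F$-neighbours of vertices in $A$, and let
$$M=N(A)\setminus(N[X]\cup A\cup A^\pm).$$
By (\ref{EqTips}) we have $M\subseteq V(F)\setminus\{v\}$. In particular, each vertex of $M$ has an $F$-neighbour.

\begin{claim}\label{ClaimBothSides}
If $w\in M$ and $z$ is any $F$-neighbour of $w$, then $z\notin X\cup A$, and $z$ is the tip after one admissible move from some $F_a$ with $a\in A$.
\end{claim}
\begin{proof}
No $F$-neighbour of $w$ is in $X\cup A$, because $w\notin N[X]\cup A^\pm$. Let $a\in A$ be adjacent to $w$. All tips in the sequence of moves from $F$ to $F_a$ lie in $A$, so $w$ is not one of them. If $w$ were a pivot in this sequence, then on the first such occasion an $F$-neighbour of $w$ would become the tip, which is impossible. Hence $w$ has the same neighbours in $F_a$ as in $F$, and $aw\notin E(F_a)$.

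If $w$ were among the last $L$ vertices of the path of $F_a$, then a short move would give a tip outside $X\cup A$, and the process would not have stopped. So $w$ lies on a cycle of $F_a$ or earlier on its path, and each of its neighbours in $F_a$ can be made the tip.
\end{proof}

\begin{claim}\label{ClaimNotStuck}
$|X|+|A|\geq s$.
\end{claim}
\begin{proof}
Suppose not, and let $X'=X\cup A$. Since the process stopped, no admissible move from any $F_a$ gives a tip outside $A$. Thus $M=\emptyset$ by Claim~\ref{ClaimBothSides}, and
$$N[X']\subseteq N[X]\cup A\cup A^\pm\subseteq V(F)\cup X'.$$
We also have the following.
\begin{itemize}
\item[$(\dagger)$] Every $G$-neighbour $w\in V(F)$ of $v$ has an $F$-neighbour in $X'$.
\end{itemize}
Indeed, either $vw\in E(F)$, or there is a move from $F$ with pivot $w$, and its new tip lies in $X$ or in $A$.

Let $F'=F-v$, whose path may be empty, and define $X_0'$ from $(F',X')$ in the same way as $X_0$. We will modify $F'$ to make $(F',X')$ valid, contradicting the maximality of $|X|$.

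Let $e$ be the number of edges of $F$ between $A$ and $X$. A vertex of $X_0\setminus X_0'$ has an $F$-neighbour in $A$ or is adjacent to $v$. By $(\dagger)$ it has an $F$-neighbour in $A$ in both cases. Hence $|X_0\setminus X_0'|\leq e$.

For $z\in A$, let $\omega(z)$ be the number of $F$-neighbours of $z$ outside $A$, plus one if $z\notin N[X]$. Then
$$|N[X']|\leq|N[X]|+\sum_{z\in A}\omega(z)-e.$$
Suppose that $\omega(z)=3$. Then $z\notin N[X]$ and $z$ has two $F$-neighbours, both outside $X'$. So $z\neq v$, and $z$ is not adjacent to $v$ by $(\dagger)$. It follows that $z\in X_0'$. Therefore
\begin{equation}\label{EqInvariant}
|N[X']|\leq2|X|+|X_0|+2|A|+|X_0'\cap A|-|X_0\setminus X_0'|\leq2|X'|+|X_0'|.
\end{equation}
Moreover, if $v$ has an $F$-neighbour in $X'$, then $\omega(v)\leq1$, and (\ref{EqInvariant}) holds with $1$ to spare.

It remains to bring the tip outside $X'$. Suppose that the path of $F'$ ends at a vertex $u\in X'$. Then we have $1$ to spare, and $u\notin X_0'$ because $u$ is adjacent to the vertex just deleted. If $u$ has no $G$-neighbour in $X_0'$, delete $u$ from $F'$ and repeat; this removes nothing from $X_0'$. If $u$ has a $G$-neighbour $w\in X_0'$, then $uw\notin E(F')$, and we make a move with pivot $w$ and stop. The new tip is outside $X'$, and $X_0'$ loses only $w$, so (\ref{EqInvariant}) still holds.

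Finally, suppose that the path is or becomes empty. If some cycle of $F'$ has a vertex outside $X'$, delete an edge at that vertex and make it the tip. Otherwise $V(F')\subseteq X'$, and we take any vertex outside $X'$ as a new one-vertex path. Neither operation changes $X_0'$.

Throughout these modifications the set $V(F')\cup X'$ does not shrink, so it still contains $N[X']$. Hence $(F',X')$ is valid, a contradiction.
\end{proof}

By Claim~\ref{ClaimNotStuck} we have $|N[X\cup A]|\geq d$, and so $|M|\geq d-|N[X]|-3|A|$. Orient each cycle of $F$, and for $Y\subseteq V(F)\setminus\{v\}$ let $Y^+$ be the set of successors of the vertices of $Y$. By Claim~\ref{ClaimBothSides}, $M^+\subseteq S$. The sets $M^+$, $X_0^+$, and $X$ are pairwise disjoint, and the last two lie in $N[X]$. Hence
$$|M^+\cap N[X]|\leq|N[X]|-|X|-|X_0|\leq|X|.$$
Let $I=X_0\cup(M^+\setminus N[X])$. Each vertex of $I$ lies in $V(F)$, has all its neighbours in $V(F)\cup X$, and has no neighbour in $X\setminus V(F)$. So $N[I]\subseteq V(F)$. Finally,
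$$|I|\geq|X_0|+d-|N[X]|-3|A|-|X|\geq d-3|X|-3|A|\geq d-3s-3L.\qedhere$$
\end{proof}

\subsection{Hamiltonicity}\label{SectionHamilton}
With polynomial expansion, a bounded number of rotations is enough. We can then keep track of orientations by splitting the path into blocks and using the pigeonhole principle, an idea which appears for example in~\cite{HKS}.

\begin{lemma}\label{LemmaHamilton}
Let $m\leq2n^{0.95}$ be a positive integer. Let $G$ be an $n$-vertex graph with $|\partial X|\geq n^{0.01}|X|$ whenever $|X|\leq m$, and $|N[X]|\geq(1/2+\eps)n$ whenever $|X|\geq m$. Then $G$ is Hamiltonian.
\end{lemma}
\begin{proof}
Adding edges preserves the hypotheses. So if the lemma is false, we may take $G$ to be an edge-maximal non-Hamiltonian graph. Then $G$ has a Hamilton path $P$.

\begin{claim}\label{ClaimGrowth}
Let $W,B\subseteq V(G)$ with $W\cap N[B]=\emptyset$. Suppose that every $X\subseteq V(G)\setminus B$ with $|X|\leq m$ has $|N(X)\cap W|\geq n^{0.01}|X|$, and has $|N(X)\cap W|\geq n/3$ if $|X|=m$. Let $Q$ be a Hamilton path whose last vertex is not in $B$. Then at least $n/7$ vertices can be made the last vertex by at most $110$ rotations with pivots in $W$.
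\end{claim}
\begin{proof}
Let $S_i$ be the set of last vertices obtainable by at most $i$ such rotations. It avoids $B$, since a new last vertex is adjacent to the pivot. Take $X\subseteq S_i$ of size $\min(|S_i|,m)$, and for each $x\in X$ fix a corresponding path $Q_x$. For $w\in N(\{x\})\cap W$, the successor of $w$ on $Q_x$ lies in $S_{i+1}$. This successor is a $Q$-neighbour of $w$, unless $w$ is one of the at most $2i$ endpoints of edges in $E(Q_x)\setminus E(Q)$. Hence
$$|S_{i+1}|\geq\big(|N(X)\cap W|-2i|X|\big)/2.$$
For $i\leq110$ this is at least $n^{0.009}\min(|S_i|,m)$. So $|S_{106}|\geq m$, and then $|S_{107}|\geq n/7$.
\end{proof}

Apply the claim with $W=V(G)$ and $B=\emptyset$, first at one end of $P$ and then at the other end of each resulting path. We get at least $n^2/49$ ordered pairs $(a,b)$, each with a Hamilton path $P_{ab}$ from $a$ to $b$ which omits at most $220$ edges of $P$.

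Split $P$ into $q=\lceil10^4/\eps\rceil$ subpaths, called \emph{blocks}, of at most $\lceil n/q\rceil$ vertices each. The \emph{type} of a directed Hamilton path is the list of the blocks which it contains as subpaths, in the order in which it visits them and with their directions. There are $O(1)$ types, so some type $\tau$ is shared by $\Omega(n^2)$ of the paths $P_{ab}$. Let $V_\tau$ be the union of the blocks in $\tau$, and let $W_0$ be the set of their internal vertices. Then $|W_0|\geq(1-\eps/10)n$.

Let $B$ be a largest set with $|B|\leq m$ and $|N[B]\cap W_0|\leq2n^{0.01}|B|$, and let $W=W_0\setminus N[B]$. These sets satisfy the hypotheses of Claim~\ref{ClaimGrowth}. Indeed, let $X\subseteq V(G)\setminus B$ with $1\leq|X|\leq m$. If $|X\cup B|<m$, then the maximality of $B$ gives $|N[X]\cap W|>2n^{0.01}|X|$. Otherwise $|N[X\cup B]\cap W_0|\geq n/2$, and so $|N(X)\cap W|\geq n/3$.

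Since $m=o(n)$, there are a vertex $b\notin B$ and a set $A$ of $m$ vertices such that $P_{ab}$ has type $\tau$ for all $a\in A$. Put $V^*=V_\tau\cup\{b\}$. The paths $P_{ab}$ with $a\in A$ have three properties:
\begin{itemize}
\item they visit the vertices of $V^*$ in the same order;
\item they end at the same vertex, which lies in $V^*$;
\item on each of them, all path-neighbours of vertices in $W_0$ lie in $V^*$.
\end{itemize}
Thus a pivot in $W_0$ has the same successor on all these paths. Rotating all of them with this pivot preserves the three properties. Fix $a_0\in A$, and let $S$ be the set of last vertices obtainable from $P_{a_0b}$ by rotations with pivots in $W_0$. It follows that \emph{every} $a\in A$ is joined to every $z\in S$ by a Hamilton path.

By Claim~\ref{ClaimGrowth}, at least $n/7$ vertices of $S$ are obtained using at most $110$ rotations. Among them is a set $Y$ of $m$ vertices whose paths all have the same type $\tau'$. Each of these paths omits at most $330$ edges of $P$. So the set $W'$ of vertices of $W_0$ lying in blocks of $\tau'$ has size at least $(1-\eps/10)n$. Each $w\in W'$ has the same successor on all these paths, and this successor lies in $S$ if $w\in N(Y)$. Hence
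$$|S|\geq|N(Y)\cap W'|\geq(1/2+\eps)n-m-\eps n/10>n/2.$$
Also $|N(A)|\geq(1/2+\eps)n-m>n/2$. So some $a\in A$ is adjacent to some $z\in S$, which gives a Hamilton cycle.
\end{proof}

\subsection{Cycles in wide graphs}\label{SectionWide}
\begin{proof}[Proof of Theorem~\ref{TheoremWide}]
After halving $\eps$, Lemma~\ref{LemmaReduction} allows us to assume that $G$ is a wide expander.

Suppose first that $|G|\geq n+n^{0.95}$. Take the gadget from Lemma~\ref{LemmaGadget}, with spine $P$ and vertex set $U$. By (a) and (\ref{EqParameters}), we can apply Lemma~\ref{LemmaRotation} to $G-U$ with $d=t+3s+2\eps n-|U|$ and $L=\lfloor\eps n/4\rfloor$. We obtain a subgraph $F$ with $O(1)$ components, and a set $I$ with $|I|\geq t+\eps n$ and $N_G[I]\subseteq V(F)\cup U$. By (\ref{EqSpare}),
$$|F|+|P|\geq|F|+|U|-n^{0.83}\geq n+n^{0.84}-n^{0.83}.$$

Let $r=\lfloor n^{0.8}\rfloor$. Delete an edge from each cycle of $F$, and then delete vertices from the ends of the resulting paths. In this way we get a union $F^*$ of $O(1)$ disjoint paths, one of which is $P$, with exactly $n+r$ edges. By Lemma~\ref{LemmaJoin} there is a cycle $C$ with $|E(C)\triangle E(F^*)|\leq r$. In particular, $n\leq|C|\leq n+2r$.

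At most $2r$ switches have a vertex on an edge of $E(C)\triangle E(F^*)$. For each of the other switches, its longer path lies on $C$ and its shorter path is internally disjoint from $C$. There are at least $n^{0.82}-2r\geq2r$ of these. Replacing the longer path by the shorter one in exactly $|C|-n$ of them gives a cycle of length $n$.

Now suppose that $|G|<n+n^{0.95}$. Let $m=|G|-n+1$ and $\lambda=\lceil n^{0.01}\rceil$. By Observation~\ref{ObservationDual} and (\ref{EqParameters}), we have $|N[X]|\geq(1/2+\eps)n+m$ whenever $|X|\geq m$. Observation~\ref{ObservationClean}, with $\theta=2\lambda$ and $d=n/3$, gives a set $B$ with $|B|<m$ such that $|\partial_{G-B}X|\geq2\lambda|X|$ for all $X\subseteq V(G)\setminus B$ with $|X|\leq m$.

Delete a uniformly random set of $m-1-|B|$ vertices from $G-B$, leaving exactly $n$ vertices. Any $j$ given vertices are all deleted with probability at most $(m/n)^j\leq n^{-j/25}$. For each $X$ with $1\leq|X|\leq m$, fix $2\lambda|X|$ vertices of $\partial_{G-B}X$. The probability that for some $X$ at least half of them are deleted is at most
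$$\sum_{i\geq1}(2n)^i\big(4n^{-1/25}\big)^{\lambda i}=o(1).$$
So for some choice, the remaining graph satisfies the hypotheses of Lemma~\ref{LemmaHamilton}. Its Hamilton cycle has length $n$.
\end{proof}

\subsection{$R(C_n,K_{m_1,\dots,m_k})$}\label{SectionFinal}
\begin{proof}[Proof of Theorem~\ref{TheoremMain}]
The lower bound is Lemma~\ref{LemmaBurr}. We prove the upper bound by induction on $k$. It is trivial for a single part, since any $m_1$ vertices contain an edgeless graph of order $m_1$. Deleting parts does not increase the sum of the two largest parts, so the induction hypothesis applies to every proper subcollection of the parts.

We may assume that $\eps\leq1$. Let $\delta=\eps/6$, so that
$$m_{k-1}+m_k\leq n/(2+\eps)\leq(1/2-\delta)n.$$
Suppose that $G$ has $(k-1)(n-1)+m_1$ vertices, that $G$ has no $C_n$, and that $\overline G$ has no $K_{m_1,\dots,m_k}$. We show that $G$ is $(m_1,m_2,\delta)$-wide. Since $|G|\leq kn$, this contradicts Theorem~\ref{TheoremWide}.

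If $|X|\geq m_1$ and $|N[X]|<n+m_1-m_2$, then $G-N[X]$ has at least $(k-2)(n-1)+m_2$ vertices. By induction its complement contains $K_{m_2,\dots,m_k}$. Together with $X$, this gives $K_{m_1,\dots,m_k}$ in $\overline G$. So (a) holds.

If $|X|\geq m_2$ and $|N[X]|<n$, then $G-N[X]$ has at least $(k-2)(n-1)+m_1$ vertices. Its complement contains $K_{m_1,m_3,\dots,m_k}$, and $X$ supplies the missing part. So (b) holds.

For (c), suppose that $X$ is independent, $|X|\geq(1/2-\delta)n$, and $|N[X]|<2|X|+m_1+\delta n$. Let $j\leq k$ be maximal with $m_1+\dots+m_j\leq|X|$. Then $j\geq2$, and $\overline{G[X]}$ contains $K_{m_1,\dots,m_j}$, so $j<k$. We have
$$2|X|+m_{j+1}\leq2jm_{k-1}+3m_k\leq2j(m_{k-1}+m_k)\leq j(1-2\delta)n\leq j(n-1)-\delta n.$$
Therefore
$$|G-N[X]|\geq(k-1)(n-1)-2|X|-\delta n\geq(k-j-1)(n-1)+m_{j+1}.$$
By induction the complement of $G-N[X]$ contains $K_{m_{j+1},\dots,m_k}$. Together with $X$, this again gives $K_{m_1,\dots,m_k}$ in $\overline G$. So (c) holds.
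\end{proof}

For paths, large chromatic numbers can be handled by the argument of~\cite{PSPaths}. It uses P\'osa's lemma (\cite{Pos}, see also~\cite[Lemma~2.1]{PSPaths}): if $S$ is the set of last vertices obtainable from a longest path $Q$ by rotations, then $N[S]\subseteq V(Q)$ and $|\partial S|\leq2|S|$.

\begin{proof}[Proof of Corollary~\ref{CorollaryPaths}]
We may assume that $H=K_{m_1,\dots,m_k}$ with $m_1\leq\dots\leq m_k$. Since $R(P_n,H)\leq R(C_n,H)$, Theorem~\ref{TheoremMain} gives an $n_0$ which works for all $k\leq6$. For $k\geq7$ we use induction on $k$, with the same $n_0$.

Suppose that $G$ has $(k-1)(n-1)+m_1$ vertices, with no $P_n$ in $G$ and no $H$ in $\overline G$. Let $t=m_2$, so that $t\leq|H|/6\leq n/12$. Exactly as in the proof of (b) above, $|N[X]|\geq n$ whenever $|X|\geq t$.

Take $B$ from Observation~\ref{ObservationClean} with $\theta=2$ and $m=t$. Let $Q$ be a longest path in $G-B$, and let $S$ be as in P\'osa's lemma for this graph. Since $|\partial_{G-B}S|\leq2|S|$, we have $|S\cup B|>t$. Hence $12t\leq n\leq|N[S\cup B]|\leq3|S|+3t$, and so $|S|\geq3t$. The set $S\setminus\partial B$ thus has at least $t$ vertices, and its closed neighbourhood in $G$ lies on $Q$. So $|Q|\geq n$, a contradiction.
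\end{proof}

\section{Concluding remarks}
Two cases of Conjecture~\ref{ConjectureABS} are not covered by our results. One consists of finitely many pairs $(n,H)$ with $n$ small. The other is that of bipartite $H$ with $2|H|\leq n\leq(2+o(1))|H|$. For $H=K_{s,t}$, Lemma~\ref{LemmaRotation} gives a set $I$ of size about $n-t-2s$, and we need $|I|\geq t$. So our method reaches its limit exactly at the conjectured bound $n=2(s+t)$. Removing the error term seems to require a separate analysis of sparse graphs which are close to being balanced bipartite, or close to being disconnected.

In Theorem~\ref{TheoremMain}, $n_0$ depends on $k$, because we work in graphs with $O(n)$ vertices. We expect that neither this dependence nor the $\eps$ is needed, and that $C_n$ is $H$-good whenever $n\geq2|H|$. This would imply Conjecture~\ref{ConjectureABS} in full.

Our example for the sharpness of the constant $2$ is bipartite, and it only forces $n$ to be about twice the \emph{larger} part. It would be interesting to know whether $C_n$ is $K_{m,m}$-good already for $n\geq(2+o(1))m$, where Theorem~\ref{TheoremMain} gives $(4+o(1))m$. It would also be interesting to determine the best constant in Corollary~\ref{CorollaryTwo} for each fixed $k\geq3$. By a construction in~\cite{HHKL}, it is at least $1$.

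\end{document}
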